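# A short proof of the Houdayer–Popa–Vaes superrigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Houdayer, Popa and Vaes proved uniqueness of the group measure space Cartan subalgebra for a class of amalgamated free products. With Kida's orbit equivalence theorem, they deduced that every free ergodic pmp action of certain amalgams $\mathrm{SL}(3,\mathbb Z)*_\Sigma\mathrm{SL}(3,\mathbb Z)$ is stably W\*-superrigid. We give a short proof of their uniqueness theorem, at full strength. Property (T) is encoded in a mean, and the analysis on the Bass–Serre tree reduces to one Cauchy–Schwarz inequality, applied twice.

## 1. Introduction

All groups are countable, and "pmp" means probability measure preserving. A group $\Sigma$ is *anti-(T)* if there is a chain $\{e\}=\Sigma_0\lhd\Sigma_1\lhd\dots\lhd\Sigma_l=\Sigma$ whose successive quotients have the Haagerup property. We prove the two main results of [HPV].

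**Theorem A** ([HPV, Theorem 5]). *Let $\Gamma=\Gamma_1*_\Sigma\Gamma_2$. Assume that $\Gamma_1$ has an infinite subgroup with property (T), that $\Sigma$ is anti-(T), that $\Gamma_2\ne\Sigma$, and that some finite intersection of conjugates of $\Sigma$ is finite. Let $\Gamma\curvearrowright X$ be a free ergodic pmp action, and put*
$$M=\mathrm M_n(\mathbb C)\otimes(L^\infty(X)\rtimes\Gamma),\qquad A_0=\mathrm D_n(\mathbb C)\otimes L^\infty(X),$$
*where $\mathrm D_n(\mathbb C)$ denotes the diagonal matrices. Suppose that $pMp=L^\infty(Y)\rtimes\Lambda$ for a projection $p\in M$ and a free ergodic pmp action $\Lambda\curvearrowright Y$. Then there is $u\in M$ with $u^*u=p$, $uu^*\in A_0$ and $L^\infty(Y)=u^*A_0u$.*

A *stable conjugacy* between $\Gamma\curvearrowright X$ and $\Lambda\curvearrowright Y$ is a conjugacy between $\Gamma_0/G\curvearrowright X_0/G$ and $\Lambda_0/H\curvearrowright Y_0/H$. Here the given actions are induced from actions $\Gamma_0\curvearrowright X_0$, $\Lambda_0\curvearrowright Y_0$ of finite index subgroups, and $G\lhd\Gamma_0$, $H\lhd\Lambda_0$ are finite.

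The action $\Gamma\curvearrowright X$ is *stably W\*-superrigid* if the following holds for every free ergodic pmp action $\Lambda\curvearrowright Y$. Each isomorphism of $L^\infty(X)\rtimes\Gamma$ onto an amplification of $L^\infty(Y)\rtimes\Lambda$ comes from a stable conjugacy, up to an inner automorphism and the automorphism given by a $\mathbb T$-valued 1-cocycle. *W\*-superrigidity* is the same statement without amplifications and with conjugacy in place of stable conjugacy.

**Theorem B** ([HPV, Theorem 3]). *Let $k\ge1$, let $n_1,\dots,n_k\in\{1,2\}$, and put $d=2+n_1+\dots+n_k$. Let $\Sigma<\mathrm{PSL}(d,\mathbb Z)$ be the block upper triangular subgroup with diagonal blocks of sizes $2,n_1,\dots,n_k$. Every free ergodic pmp action of $\Gamma=\mathrm{PSL}(d,\mathbb Z)*_\Sigma\mathrm{PSL}(d,\mathbb Z)$ is stably W\*-superrigid. It is W\*-superrigid if all finite index subgroups of $\Gamma$ act ergodically.*

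The case $d=3$ is $\mathrm{SL}(3,\mathbb Z)*_\Sigma\mathrm{SL}(3,\mathbb Z)$ with $\Sigma=\{g:g_{31}=g_{32}=0\}$.

### Previous proofs

Theorem B is deduced from Theorem A and Kida's orbit equivalence theorem, and we deduce it in the same way. I know of three routes to Theorem A.

1. **The original proof [HPV]** has three steps.
   - Rigidity is transferred to $\Lambda$ using a comultiplication and Popa's relative property (H).
   - The algebra $L^\infty(Y)$ is intertwined into $L^\infty(X)\rtimes\Sigma$. This uses the word estimate [PV10, Lemma 5.7], which needs repeated truncation by Herz–Schur multipliers. It also uses [PV10, Theorem 5.4], a version of the main technical theorem of Ioana, Peterson and Popa [IPP].
   - Conjugates of $\Sigma$ are intersected using operator valued weights.

2. **Vaes [Va13, Theorem 1.3]**, following Chifan and Peterson [CP], gave a unified treatment through 1-cocycles. It replaces the second step by the Gaussian malleable deformation and two uniform convergence theorems, one for $L^\infty(Y)$ and one for its normalizer. It quotes [HPV] for the third step.

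3. **Ioana [Io]** proved the stronger result that all Cartan subalgebras are conjugate, for a larger class of amalgams. Vaes [Va14] simplified the proof. Both arguments use [IPP] and the Popa–Vaes dichotomy for crossed products by free groups [PV14].

### What is new

The theorems are known; the contribution is a proof that uses none of the results just listed.

- The main simplification is Section 3. The whole second step is replaced by an elementary inequality (Lemma 3), applied once to half-trees and once to vertices. No malleable deformation, weak amenability or norm estimate for truncations is needed.
- The first step becomes a statement about means on groups (Section 2). The anti-(T) hypothesis is then handled in a few lines, without relative property (H).
- The third step becomes convexity in a tree together with Poincaré recurrence (Section 4).

Several ideas are borrowed. Transferring rigidity through positive definite functions, in order to find short normalizing unitaries that tend to infinity, is due to Popa and Vaes [PV10]. Central states were used to study maximal amenability in amalgams by Boutonnet and Carderi [BC], Ozawa [Oz], and Boutonnet and Houdayer [BH]. Section 4 reworks the projections and the recurrence argument of [HPV, §§4–5], using the approximate containment of [Va13, §2].

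### Notation and quoted results

In Sections 2–4 we are in the setting of Theorem A. Put $A=\mathrm M_n(\mathbb C)\otimes L^\infty(X)$ and $B=L^\infty(Y)$. Thus
$$M=A\rtimes\Gamma,\qquad pMp=B\rtimes\Lambda,$$
with canonical unitaries $(u_g)_{g\in\Gamma}$ and $(v_s)_{s\in\Lambda}$. We normalize the trace so that $\tau(p)=1$.

For an element $x=\sum_g a_gu_g$ of any tracial crossed product and a set $S$ of group elements, write
$$x_S=\sum_{g\in S}a_gu_g\in L^2 .$$

We use textbook facts about von Neumann algebras, trees and property (T); see [BHV] for the last two. Beyond these, the proof of Theorem A uses only two general criteria of Popa.

**Intertwining criterion** [Po06b, Theorem 2.1 and Corollary 2.3]. For a von Neumann subalgebra $P\subset M$, the following are equivalent. We then write $B\prec_M P$.

- **(P1)** There are a finite set $\mathcal F\subset M$ and $\delta>0$ such that $\sum_{x,y\in\mathcal F}\|E_P(xby)\|_2^2\ge\delta$ for all $b\in\mathcal U(B)$.
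- **(P2)** There are $y_1,\dots,y_l\in pM$, not all zero, and a possibly non-unital $*$-homomorphism $\theta:B\to\mathrm M_l(P)$ such that $by_j=\sum_iy_i\theta(b)_{ij}$ for all $b\in B$ and all $j$.

**Conjugacy criterion** [Po06a, Theorem A.1]. If $B_1,B_2$ are Cartan subalgebras of a II$_1$ factor $N$ and $B_1\prec_NB_2$, then they are unitarily conjugate.

## 2. Kazhdan means

For a group $K$, let $\mathcal C(K)$ be the set of functions $s\mapsto\langle\pi(s)\xi,\eta\rangle$, where $\pi$ is a unitary representation and $\|\xi\|,\|\eta\|\le1$. This set is translation invariant. It contains every positive definite function $f$ with $f(e)=1$.

A *mean* on $K$ is a state on $\ell^\infty(K)$, which we also view as a finitely additive probability measure. Call a mean $m$ a *Kazhdan mean* if it vanishes on finite sets, and $m(f_j)\to m(f)$ whenever $f_j,f\in\mathcal C(K)$ and $f_j\to f$ pointwise.

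**Lemma 1.**

(a) *Every infinite group $K$ with property (T) has a Kazhdan mean.*

(b) *Let $N=D\rtimes L$ be a tracial crossed product, where $D$ is generated by an increasing sequence of finite dimensional unital $*$-subalgebras $D_j$. Let $q\in N$ be a nonzero projection, and scale the trace so that $\tau(q)=1$. Let $\rho:K\to\mathcal U(qNq)$ be a homomorphism with $\tau(\rho(s))=0$ for $s\ne e$. If $m$ is a Kazhdan mean on $K$, then*
$$m'(S)=\int_K\|\rho(s)_S\|_2^2\,dm(s)\qquad(S\subset L)$$
*is a Kazhdan mean on $L$.*

*Proof.* (a) Let $\nu$ be a symmetric probability measure on $K$ with finite generating support and $\nu(e)\ge1/2$. By property (T), there is $c<1$ such that $\|\pi(\nu)^j-P_\pi\|\le c^j$ for all $j\geq 1$ and all unitary representations $\pi$. Here $P_\pi$ is the projection onto the invariant vectors.

The finitely supported means $\nu^{*j}$ therefore converge uniformly on $\mathcal C(K)$. Each is continuous for pointwise convergence, so any weak\* cluster point $m$ is continuous on $\mathcal C(K)$. The indicator of a point is a coefficient of the regular representation, for which $P_\pi=0$. Hence $m$ vanishes on finite sets.

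(b) Let $\alpha,\beta$ be vectors in a Hilbert $N$-bimodule $\mathcal H$, with $\|q\alpha\|,\|q\beta\|\le1$. Since $K$ acts unitarily on $q\mathcal Hq$ by conjugation,
$$\big(s\mapsto\langle\rho(s)\alpha\rho(s)^*,\beta\rangle\big)\in\mathcal C(K).\tag{1}$$

*Continuity.* We have $m'(f)=m(\tilde f)$, where
$$\tilde f(s)=\sum_{g\in L}f(g)\,\|\rho(s)_{\{g\}}\|_2^2 .$$
Let $f=\langle\pi(\cdot)\xi,\eta\rangle\in\mathcal C(L)$. Consider the usual bimodule $L^2(N)\otimes\mathcal H_\pi$, in which $au_g$ acts on the left as $au_g\otimes\pi(g)$ and $N$ acts on the right on the first factor. Applying (1) to $\alpha=1\otimes\xi$ and $\beta=1\otimes\eta$ gives $\tilde f\in\mathcal C(K)$.

By dominated convergence, $f\mapsto\tilde f$ preserves bounded pointwise convergence. So $m'$ has the required continuity.

*Vanishing on finite sets.* Fix $g\in L$ and put $f_j(s)=\|E_{D_j}(\rho(s)u_g^*)\|_2^2$. Applying (1) in $L^2(\langle N,e_{D_j}\rangle)$ to $\alpha=u_g^*e_{D_j}u_g$ and $\beta=e_{D_j}$ gives $f_j\in\mathcal C(K)$.

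The vectors $\rho(s)u_g^*$, $s\in K$, are orthonormal, and $E_{D_j}$ has finite rank. Hence $f_j\in c_0(K)$ and $m(f_j)=0$. Finally,
$$f_j(s)\to\|E_D(\rho(s)u_g^*)\|_2^2=\widetilde{1_{\{g\}}}(s).$$
The limit lies in $\mathcal C(K)$, so $m'(\{g\})=\lim_jm(f_j)=0$. ∎

**Lemma 2.** *A Kazhdan mean $m$ on $K$ vanishes on every left coset of an anti-(T) subgroup.*

*Proof.* We induct along the chain $(\Sigma_i)$. The case $\Sigma_0=\{e\}$ holds by definition.

Choose positive definite functions $f_j\in c_0(\Sigma_i/\Sigma_{i-1})$ with $f_j(e)=1$ and $f_j\to1$ pointwise. Lift them to $\Sigma_i$ and extend them by zero to $K$; they remain positive definite. For $g\in K$, the functions $f_j(g^{-1}\cdot)$ converge pointwise to $1_{g\Sigma_i}$ within $\mathcal C(K)$.

Each $f_j(g^{-1}\cdot)$ is a uniform limit of finite linear combinations of indicators of left cosets of $\Sigma_{i-1}$, so it has mean zero. Hence $m(g\Sigma_i)=0$. ∎

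### Application to the two decompositions

Let $G<\Gamma_1$ be infinite with property (T). For large $l$, the factor $M$ is isomorphic to a corner of $\mathrm M_l(pMp)=\mathrm M_l(B)\rtimes\Lambda$. Lemma 1, applied to the unitaries $(u_g)_{g\in G}$, gives a Kazhdan mean $m$ on $\Lambda$. Lemma 1(b), applied to $(v_s)_{s\in\Lambda}$, then shows that
$$\mu(S)=\int_\Lambda\|(v_s)_S\|_2^2\,dm(s)\tag{2}$$
is a Kazhdan mean on $\Gamma$.

Note also that $\Gamma_1\ne\Sigma$. Otherwise a Kazhdan mean on $G$ would define one on $\Sigma$, contradicting Lemma 2.

Let $V$ be the vertex set of the Bass–Serre tree, and let $\Gamma_w$ denote the stabilizer of $w\in V$. Fix $o\in V$ and put $|w|=\operatorname{dist}(o,w)$. A *half-tree* is the vertex set of one of the two components left after deleting an edge. Its stabilizer is a conjugate of $\Sigma$. So Lemma 2 gives
$$\mu\{g:gh=k\}=0\qquad\text{for all half-trees }h,k.\tag{3}$$

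The functions $f_t(g)=e^{-t|go|}$, $t>0$, are positive definite and tend to $1$ pointwise as $t\to0$. Hence $\mu(f_t)\to1$. Moreover,
$$(1-e^{-tr})\,\mu\{g:|go|\ge r\}\le1-\mu(f_t).$$
Letting $r\to\infty$ and then $t\to0$ gives
$$\lim_{r\to\infty}\mu\{g:|go|\ge r\}=0.\tag{4}$$

From now on, we use only properties (2), (3) and (4) of these means.

## 3. One inequality, applied twice

**Lemma 3.** *Let $M$ act on a Hilbert space $\mathcal K$ by a unital $*$-representation, not necessarily normal. Let $\xi\in\mathcal K$ satisfy $\|x\xi\|\le\|x\|_2$ for all $x\in M$. Let $I$ be a $\Gamma$-set, and let $(Q_i)_{i\in I}$ be projections on $\mathcal K$ that commute with $A$ and satisfy $u_gQ_iu_g^*=Q_{gi}$. Then for all $i\in I$, $J\subset I$ and $x\in M$ with $\|x\|\le1$,*
$$\|Q_ix\xi\|\le\big\|x_{\{g\,:\,g^{-1}i\notin J\}}\big\|_2+\Big(\sum_{j\in J}\|Q_j\xi\|^2\Big)^{1/2}.$$

*Proof.* The terms involving $x$ are $\|\cdot\|_2$-continuous. By Kaplansky's density theorem, we may assume that $x$ has a finite Fourier expansion.

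Put $S=\{g:g^{-1}i\notin J\}$ and $x_j=x_{\{g\,:\,gj=i\}}$. Then
$$x=x_S+\sum_{j\in J}x_j,\qquad Q_ix_j=x_jQ_j,\qquad\sum_{j\in I}x_jx_j^*=E_{A\rtimes\operatorname{Stab}(i)}(xx^*)\le1 .$$
The last identity holds because $g'g^{-1}$ fixes $i$ exactly when $g^{-1}i=g'^{-1}i$. Therefore
$$Q_ix\xi=Q_ix_S\xi+\sum_{j\in J}x_jQ_j\xi .$$
The first term has norm at most $\|x_S\|_2$. The row $(x_j)_{j\in J}$ is a contraction, so the second term has norm at most $(\sum_{j\in J}\|Q_j\xi\|^2)^{1/2}$. ∎

The following picture motivates the next proof but is not used in it. Compactify the tree so that a sequence leaving a vertex through distinct edges converges to that vertex. Group elements of bounded length that send every edge to infinity then push any probability measure onto the vertices. By (3) and (4), the unitaries $v_s$ behave like such elements. We let them push a $B$-central state.

**Proposition 4.** *There is a vertex $w$ such that $B\prec_MA\rtimes\Gamma_w$.*

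*Proof.* The group $\mathcal U(B)$ is abelian, so as a discrete group it has an invariant mean $db$. Define two states on $\mathbb B(L^2(M))$ by
$$\varphi(T)=\int_{\mathcal U(B)}\langle Tb,b\rangle\,db,\qquad\psi(T)=\int_\Lambda\varphi(v_s^*Tv_s)\,dm(s).$$
Both restrict to $x\mapsto\tau(xp)$ on $M$. Their GNS vectors therefore satisfy the hypothesis on $\xi$ in Lemma 3.

For $b\in\mathcal U(B)$, invariance of the mean gives $\varphi(b^*Tb)=\varphi(T)$. Since $bv_s=v_s(v_s^*bv_s)$ and $v_s^*bv_s\in\mathcal U(B)$, we also have
$$\psi(b^*Tb)=\psi(T).\tag{5}$$

For $h\subset V$, let $P_h$ be the projection $x\mapsto x_{\{g\,:\,go\in h\}}$ on $L^2(M)$. It commutes with $A$, and $u_gP_hu_g^*=P_{gh}$.

For $w\in V$, put $h_w=\{w':w\in[o,w']\}$. The sets $h_w$ with $w\ne o$ are exactly the half-trees not containing $o$. Those with a given value of $|w|$ are pairwise disjoint.

**Step 1: Lemma 3 for half-trees.** We claim that every half-tree $k$ satisfies
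$$\psi(P_k)\le\mu\{g:go\in k\}.\tag{6}$$

Fix $r\in\mathbb N$ and $\varepsilon>0$. By disjointness, $\sum_{0<|w|\le r}\varphi(P_{h_w})\le r$. So we can write
$$\{h_w:0<|w|\le r\}=F\sqcup J,\qquad F\text{ finite},\qquad\sum_{h\in J}\varphi(P_h)\le\varepsilon^2 .$$
Put $S=\{g:g^{-1}k\notin J\}$. Apply Lemma 3 to the projections $P_h$, indexed by all half-trees, in the GNS representation of $\varphi$. It gives
$$\varphi(v_s^*P_kv_s)^{1/2}\le\|(v_s)_S\|_2+\varepsilon\qquad(s\in\Lambda).$$
Squaring and averaging over $s$, we get $\psi(P_k)\le\mu(S)+2\varepsilon+\varepsilon^2$.

Every $g\in S$ satisfies one of three conditions:

- $o\in g^{-1}k$, that is, $go\in k$;
- $g^{-1}k\in F$, which defines a $\mu$-null set by (3);
- $\operatorname{dist}(o,g^{-1}k)>r$, which forces $|go|>r-\operatorname{dist}(o,k)$.

Hence
$$\psi(P_k)\le\mu\{g:go\in k\}+\mu\{g:|go|>r-\operatorname{dist}(o,k)\}+2\varepsilon+\varepsilon^2 .$$
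Let $\varepsilon\to0$ and $r\to\infty$. By (4), this proves (6).

**Step 2: Lemma 3 for vertices.** Let $(\pi,\mathcal K,\eta)$ be the GNS triple of $\psi$. For $w\in V$, let $\mathcal B_w$ be the set of components left after deleting the vertex $w$. These are disjoint half-trees. Define a projection on $\mathcal K$ by
$$Q_w=1-\sum_{h\in\mathcal B_w}\pi(P_h),$$
where the sum converges strongly on $\mathcal K$. The $Q_w$ commute with $\pi(A)$ and satisfy $\pi(u_g)Q_w\pi(u_g)^*=Q_{gw}$.

We can also write $Q_w=\pi(P_{h_w})-\sum_{w'}\pi(P_{h_{w'}})$, where $w'$ runs over the neighbours of $w$ with $|w'|=|w|+1$. Telescoping gives
$$\sum_{|w|<r}Q_w=1-\sum_{|w|=r}\pi(P_{h_w}).$$
Evaluate this at $\eta$. By (6) and the disjointness of the $h_w$ with $|w|=r$,
$$1\ \ge\ \sum_{|w|<r}\|Q_w\eta\|^2\ \ge\ 1-\mu\{g:|go|\ge r\}.$$
Thus $\sum_{w\in V}\|Q_w\eta\|^2=1$ by (4).

Choose $w$ with $\delta:=\|Q_w\eta\|>0$. Choose a finite set $F\subset V$ with $\sum_{w'\notin F}\|Q_{w'}\eta\|^2\le\delta^2/4$. For every $b\in\mathcal U(B)$, (5) gives
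$$\|Q_w\pi(b)\eta\|^2=\psi(b^*b)-\sum_{h\in\mathcal B_w}\psi(b^*P_hb)=1-\sum_{h\in\mathcal B_w}\psi(P_h)=\delta^2 .$$
Lemma 3, with $I=V$ and $J=V\setminus F$, now yields
$$\big\|b_{\{g\,:\,g^{-1}w\in F\}}\big\|_2\ge\delta/2 .$$

The set $\{g:g^{-1}w\in F\}$ is a finite disjoint union of cosets $\Gamma_wg_i$. So
$$\sum_i\|E_{A\rtimes\Gamma_w}(bu_{g_i}^*)\|_2^2\ge\delta^2/4\qquad\text{for all }b\in\mathcal U(B),$$
and (P1) holds. ∎

## 4. Proof of Theorem A

**Proposition 5.** *There is a finite set $S\subset\Gamma$ such that $\|b_S\|_2^2\ge1/2$ for all $b\in\mathcal U(B)$.*

*Proof.* Let $w\in V$. Call a norm bounded set $\mathcal X\subset M$ *$w$-tight* if for every $\varepsilon>0$ there is a finite set $F\subset V$ such that
$$\|x_{\{g\,:\,gw\notin F\}}\|_2\le\varepsilon\qquad\text{for all }x\in\mathcal X.$$
For example, the unit ball of $A\rtimes\Gamma_w$ is $w$-tight. We use four properties, of which the first two are immediate.

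1. Subsets and sums of $w$-tight sets are $w$-tight. So is any bounded set that is uniformly $\|\cdot\|_2$-approximable by $w$-tight sets.
2. If $\mathcal X$ is $w$-tight, then $\mathcal Xa$ is $w$-tight for $a\in A$, and $\mathcal Xu_g^*$ is $gw$-tight for $g\in\Gamma$.
3. If $\mathcal X$ is $w$-tight, so is $y\mathcal X$ for every $y\in M$. This is clear for $y=au_g$. The general case follows from property 1 and $\|(y-y')x\|_2\le\|y-y'\|_2\|x\|$.
4. If $\mathcal X$ is $w_1$-tight and $w_2$-tight, then it is $w$-tight for every $w\in[w_1,w_2]$. Indeed, if $gw_1,gw_2\in F$, then $gw$ lies in the convex hull of $F$, which is finite.

Put
$$I_w=\{y\in pM:\ \mathcal U(B)y\text{ is }w\text{-tight}\}.$$
By property 1, this is a $\|\cdot\|_2$-closed linear subspace of $pM$. If a unitary $v\in pMp$ normalizes $B$, then $\mathcal U(B)vy=v\,\mathcal U(B)y$, so $vI_w=I_w$ by property 3.

These unitaries generate $pMp$, whose commutant on $pL^2(M)$ is the right action of $M$. So the closure of $I_w$ is $pL^2(M)z_w$ for a projection $z_w\in M$, and $I_w=pMz_w$. The projection $z_w$ is unique because $M$ is a factor.

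By property 2, $z_w\in A'\cap M$, which equals $L^\infty(X)$ because the action is free. Write $z_w=1_{Z_w}$ with $Z_w\subset X$. Properties 2 and 4 give, up to null sets,
$$Z_{gw}=gZ_w,\qquad Z_{w_1}\cap Z_{w_2}\subset Z_w\quad\text{for }w\in[w_1,w_2].\tag{7}$$

*Some $Z_w$ is non-null.* Take $w$ from Proposition 4, and take $y_1,\dots,y_l$ as in (P2) for $P=A\rtimes\Gamma_w$. Then $\mathcal U(B)y_j\subset\sum_iy_i\,\mathrm{Ball}(P)$. So every $y_j$ lies in $I_w$, and $I_w\ne0$.

*All $Z_w$ are equal.* Choose $\gamma_i\in\Gamma_i\setminus\Sigma$ for $i=1,2$. The element $\gamma_1\gamma_2$ is hyperbolic, and its axis contains the base edge. Hence every vertex $w$ lies on the axis of some hyperbolic $g\in\Gamma$.

Let $w'$ be any vertex. Then $w\in[g^{-i}w',g^jw']$ for all sufficiently large $i$ and $j$. By Poincaré recurrence, almost every point of $Z_{w'}$ lies in $g^{-i}Z_{w'}$ for infinitely many $i>0$, and in $g^jZ_{w'}$ for infinitely many $j>0$. By (7), $Z_{w'}\subset Z_w$.

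The common set $Z_w$ is therefore non-null and $\Gamma$-invariant. By ergodicity it is all of $X$. Thus $p\in I_w$, which means that $\mathcal U(B)$ is $w$-tight for every vertex $w$.

Some finite intersection of edge stabilizers is finite by hypothesis. So there are vertices $w_1,\dots,w_r$ with $\bigcap_i\Gamma_{w_i}$ finite. By tightness, for a large enough finite set $F\subset V$, the set
$$S=\{g:gw_1,\dots,gw_r\in F\}$$
satisfies $\|b_{\Gamma\setminus S}\|_2^2\le1/2$ for all $b\in\mathcal U(B)$. Since $\|b\|_2=1$, we get $\|b_S\|_2^2\ge1/2$. Finally, $S$ is a union of at most $|F|^r$ cosets of $\bigcap_i\Gamma_{w_i}$, so it is finite. ∎

**Proof of Theorem A.** The algebra $A_0$ is diffuse and $M$ is a factor. After a unitary conjugation, we may therefore assume that $p\in A_0$.

Let $c\in\mathrm M_n(\mathbb C)$ be the cyclic permutation matrix. Proposition 5 gives
$$\sum_{g\in S}\sum_{j=1}^n\|E_{A_0}(bu_g^*c^j)\|_2^2=\|b_S\|_2^2\ge1/2\qquad(b\in\mathcal U(B)).$$
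Thus $B\prec_MA_0$.

By ergodicity, there are finitely many partial isometries $t_i$ in the normalizing groupoid of $A_0$ with $\sum_it_it_i^*=1$ and $t_i^*t_i\le p$. For $x,y\in M$ and $b\in B$,
$$\|E_{A_0}(xby)\|_2^2=\sum_i\big\|E_{A_0p}\big((t_i^*xp)\,b\,(pyt_i)\big)\big\|_2^2 .$$
So (P1) also holds in the corner, that is, $B\prec_{pMp}A_0p$. Both algebras are Cartan subalgebras of $pMp$, and the conjugacy criterion finishes the proof. ∎

## 5. Proof of Theorem B

We use the same ergodic theoretic input as [HPV].

**Kida's theorem** ([Ki, Theorem 9.11 and Proposition 3.11], numbered as in [HPV]). *Each group $\Gamma$ in Theorem B is coupling rigid with respect to its countable abstract commensurator. Consequently, every stable orbit equivalence between a free ergodic pmp action of $\Gamma$ and a free ergodic pmp action of any countable group comes from a stable conjugacy.*

We check the hypotheses of Theorem A.

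- Since $d\ge3$, the group $\mathrm{PSL}(d,\mathbb Z)$ is infinite and has property (T). It properly contains $\Sigma$.
- The block unipotent subgroup of $\Sigma$ is normal and nilpotent. The quotient is a subgroup of $\mathrm{GL}(2,\mathbb Z)\times\prod_i\mathrm{GL}(n_i,\mathbb Z)$, taken modulo a finite central subgroup. It has the Haagerup property, since $\mathrm{GL}(2,\mathbb Z)$ is virtually free. So $\Sigma$ is anti-(T).
- The group $\Sigma$ preserves the plane spanned by $e_1,e_2$. An element lying in all its conjugates by signed permutation matrices of determinant $1$ preserves every coordinate plane. As $d\ge3$, it preserves every coordinate line, so it is diagonal with entries $\pm1$. This intersection of conjugates is therefore finite.

By Theorem A, any isomorphism of $L^\infty(X)\rtimes\Gamma$ onto an amplification of $L^\infty(Y)\rtimes\Lambda$ preserves the Cartan subalgebras, after composition with an inner automorphism. By Singer [Si] and Feldman–Moore [FM], a Cartan preserving isomorphism is given by a stable orbit equivalence and a $\mathbb T$-valued 1-cocycle. By Kida's theorem, the stable orbit equivalence comes from a stable conjugacy. This proves stable W\*-superrigidity.

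Now suppose that all finite index subgroups of $\Gamma$ act ergodically, and consider an isomorphism without amplification. In the resulting stable conjugacy, written as in Section 1, ergodicity forces $\Gamma_0=\Gamma$. The finite normal subgroup $G$ fixes a vertex of the tree, so it is a normal subgroup of a copy of $\mathrm{PSL}(d,\mathbb Z)$ and is trivial.

The stable conjugacy therefore identifies $L^\infty(X)\rtimes\Gamma$ with a corner of $L^\infty(Y)\rtimes\Lambda$ of trace $([\Lambda:\Lambda_0]\,|H|)^{-1}$. This trace must be $1$. Hence $\Lambda_0=\Lambda$, the group $H$ is trivial, and the stable conjugacy is a conjugacy. ∎
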